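\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\vth}{\vartheta}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Bifurcation Diagram and Exact Noisy Steady State in a Delayed Optimal Velocity Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the optimal velocity model with a time lag, we prove that the branch of exact one-bunch solutions has a single turning point on each side of the unstable density range if the lag exceeds an explicit value, and none otherwise. We determine the stability of both parts of the branch. With a velocity noise added, we find the stationary state exactly. For weak noise the flux jumps at one headway inside each hysteresis loop, fixed by an equal-area rule, and the unstable solution gives the lifetime of the metastable flow.
\end{abstract}
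\maketitle

Optimal velocity (OV) models \cite{bando,newell} can sustain either a uniform or a congested flow at the same density. For the model with a time lag, Igarashi, Itoh, Nakanishi, Ogura and Yokokawa \cite{source} traced this to a subcritical Hopf bifurcation of exact elliptic solutions \cite{toda,nakanishi}. They gave an equation for a turning point of the branch. That there is only one such point was read from a plot for one parameter set, and stability was decided by simulations. Related models have since been studied by normal forms and numerical continuation \cite{hopf}, and congested flows have been constructed rigorously for steep OV functions \cite{ikeda}. These studies do not say which of two stable flows prevails in the presence of noise. Exact stationary states are known for hopping models without a lag \cite{evans}, and the stochastic OV model \cite{sov} is solvable in the limits where it reduces to them.

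In this letter we determine the one-bunch bifurcation diagram, including stability, for every lag and any number $N\ge3$ of cars. We then solve a noisy version of the model and locate the transition inside the hysteresis loop. The first result comes from the heat equation for theta functions. The second comes from joining the recent velocities of all cars into one ring, on which the delayed dynamics acts as a heat bath.

The equations of motion are
\begin{equation}
\dot x_n(t+\tau)=V[\Delta x_n(t)]=\xi+\eta\tanh\frac{\Delta x_n(t)-\rho}{2\sigma},
\label{model}
\end{equation}
with $\Delta x_n=x_{n-1}-x_n$, $x_{n+N}=x_n-Nh$ and $\tau,\eta,\sigma>0$. We put
\begin{equation}
\gamma=\frac{\tau\eta}{\sigma},\quad k=\frac{h-\rho}{2\sigma},\quad
\beta=\frac1{2N},\quad \phi=\pi\beta,\quad
\gamma_0=\frac{2\phi}{\sin2\phi},\quad \gamma_1=\gamma_0(1+\sin^2\phi).
\end{equation}
Since $\tanh$ is odd, it suffices to take $k\ge0$. We assume $\gamma>\gamma_0$. The uniform flow is then linearly unstable for $k<k_0$, where $\cosh^2k_0=\gamma/\gamma_0$. The one-bunch solutions are
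\begin{equation}
x_n(t)=Ct-nh+\sigma\ln\frac{\vth_0(\beta(t/\tau-2n-1)+\delta,q)}{\vth_0(\beta(t/\tau-2n-1)-\delta,q)},
\qquad 0<q<1,\quad 0<2\delta<1 .
\label{exact}
\end{equation}
Write $d=1-2\delta$, $g=\gamma/\beta$, $a(v)=\partial_v\ln\vth_1(v,q)$ and $a_\pm=a(d\pm\beta)$. When no argument is shown, $a$ and its derivatives are taken at $v=\beta$. It is known \cite{toda,nakanishi} that \eqref{exact} solves \eqref{model} precisely when
\begin{equation}
e^{2k}=\frac{\vth_1(d+\beta)}{\vth_1(d-\beta)},\qquad
2g=2a-a_++a_-,\qquad \frac{C-\xi}{\eta}=\frac{a_++a_-}{2g}.
\label{rel}
\end{equation}
Here $k\ge0$ means $\beta<d\le1/2$.

To introduce noise, we divide time into steps of length $2\tau/R$, where $R=2m+1$ is odd. In each step every car independently takes one of the velocities $\xi\pm\eta$. The mean velocity is $V(\Delta x_n)$, with the headway measured $m$ steps before the step begins, that is, a time $\tau$ before its midpoint. Over a bounded time the accumulated noise has variance $O(1/R)$, so Gronwall's inequality gives back \eqref{model} as $R\to\infty$.

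We shall prove the following statements.

(a) {\it For $\gamma\le\gamma_1$ the bifurcation is supercritical: there is exactly one solution \eqref{exact}, called A, for $k<k_0$, and none for $k\ge k_0$. For $\gamma>\gamma_1$ it is subcritical: there is exactly one, A, for $k\le k_0$, and there are exactly two, A and B with $q_A>q_B$, in an interval $k_0<k<k_1$. They merge at $k_1$, and there is none beyond it.}

(b) {\it Away from the merging point, A is orbitally asymptotically stable and B is unstable.} Arbitrary small perturbations of the history are allowed, and a common displacement of all cars is disregarded.

(c) {\it For every $R$ the noisy model converges to the Ising distribution \eqref{gibbs} below.}

(d) {\it Let $\gamma>\gamma_1$, and integrate along the branch from its end $q=0$ to define
\begin{equation}
\Phi=\frac1{2\sigma\eta}\int[V(h)-C]\,dh .
\label{area}
\end{equation}
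Then $\Phi_A$ has exactly one zero $k_*$, and $k_0<k_*<k_1$. As $R\to\infty$, the stationary state concentrates on A for $k<k_*$ and on the uniform flow for $k>k_*$, and the limiting flux is discontinuous at $k_*$. The lifetime of the other stable flow, defined below, satisfies in probability}
\begin{equation}
\frac{\ln t_{\rm life}}{NR}\longrightarrow\Delta=
\begin{cases}\Phi_B&\text{(uniform flow, $k_0<k<k_*$)},\\
\Phi_B-\Phi_A&\text{(flow A, $k_*<k<k_1$)}.\end{cases}
\label{life}
\end{equation}

We begin with (a). Put $q=e^{-2\pi^2\lambda}$ and $D=d/d\lambda$. The heat equation for $\vth_1$ gives $Da=a''/2+aa'$. Since $-a'$ is the Weierstrass function $\wp$ up to a term independent of $v$, the ratios $\mu=a'''/a''$ and $\omega=a''''/a''=12\wp$ obey $\mu'=\omega-\mu^2$ and $\omega'=-12a''$. Differentiating the equation for $Da$ in $v$, we find
\begin{equation}
D\ln a''=\tfrac12\omega+3a'+a\mu,\quad
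D\mu=-3a''+a'\mu+a(\omega-\mu^2),\quad
D\omega=2a'\omega-(8\mu+12a)a''.
\label{der}
\end{equation}
It is convenient to use the variables
\begin{equation}
b=\frac{a''}{2a},\quad p=-a'-b,\quad \alpha=\frac{a'}a-2a-\mu,\quad
\zeta=D\ln\frac{a''}{a^2}=\tfrac12\omega+a\mu+a'-2b .
\end{equation}
They satisfy $p'=b\alpha$, and substitution of \eqref{der} gives the closed system
\begin{gather}
Da=-ap,\qquad Db=b(\zeta-p),\qquad Dp=-p^2-b(\zeta-a\alpha),\nonumber\\
D\alpha=(p+2a^2+a\alpha)\alpha-2a\zeta,\label{sys}\\
D\zeta=-2p^2+2(a^2-2b-p)\zeta+a\alpha(4b-2p-2a^2-a\alpha).\nonumber
\end{gather}

All five variables are positive. With $z=\sin^2\pi v$, the product and duplication formulas read
\begin{equation}
\frac{\vth_1(v)}{\vth_1'(0)}=\frac{\sin\pi v}{\pi}\prod_{j\ge1}(1+w_jz),\qquad
w_j=\frac1{\sinh^2(2\pi^2j\lambda)},\qquad
a''(v)=\frac{\vth_1'(0)^3\vth_1(2v)}{\vth_1(v)^4}.
\label{prod}
\end{equation}
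For $0<v<1/2$, therefore, $a(v)$ decreases with $\lambda$ from $\infty$ to $\pi\cot\pi v$. Also $a''(v)$ is positive and increasing in $\lambda$, because each factor $[1+4w_jz(1-z)]/(1+w_jz)^4$ decreases with $w_j$. Hence
\begin{equation}
a,b,p>0,\qquad \zeta>2p,\qquad -\mu=4a-2a(2\beta)<4a .
\label{signs}
\end{equation}
By \eqref{sys}, $D\alpha<0$ wherever $\alpha=0$. If $\alpha$ were ever nonpositive, it would thus be negative afterwards. But $\alpha\to0$ as $\lambda\to\infty$, so \eqref{sys} would then give $D\alpha<0$ for large $\lambda$, which is impossible. Thus $D(-a'/a)=b\alpha>0$. It follows that $-a'/a^2$ increases with $\lambda$, and
\begin{equation}
-a'/a^2<\sec^2\phi\le4/3 .
\label{bound}
\end{equation}

We now follow the branch. Let $Z=a'(d)-a'=\wp(\beta)-\wp(d)>0$. The addition formula $\vth_1(d+\beta)\vth_1(d-\beta)\vth_1'(0)^2=\vth_1(d)^2\vth_1(\beta)^2Z$ gives
\begin{equation}
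a_+-a_-=2a-a''/Z,\qquad a_++a_-=2a(d)+a''(d)/Z .
\end{equation}
The second relation in \eqref{rel} becomes $a''=2gZ$. As $Z$ increases with $d$, there is a unique root $d\in(\beta,1/2]$ exactly when $g\ge a+a(1/2-\beta)$. This holds on a half-line $\lambda\ge\lambda_0$. We have $k=0$ at $\lambda_0$, $k>0$ afterwards, and $k\to k_0$ in the trigonometric limit $\lambda\to\infty$. With $W=Dd+a(d)$, differentiation of the first relation in \eqref{rel} and of $a''=2gZ$ yields
\begin{equation}
2Dk=a\,a''(d)/Z+2(a-g)W,\qquad a''(d)W=Z(a'+a\mu+2ga+2Z).
\end{equation}
Here we used $a'''(d)=a'''+\omega Z-6Z^2$. This and $a''(d)^2=a''^2+2a'''Z+\omega Z^2-4Z^3$ are forms of the differential equation of $\wp$. Eliminating $W$, we obtain
\begin{equation}
a''(d)\,Dk=aZ\alpha\,(f-g),\qquad f=\zeta/\alpha .
\label{fold}
\end{equation}
So $Dk$ has the sign of $f-g$, where $f(\lambda)$ does not depend on the lag.

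The main point is that $f$ is strictly decreasing. Put $E=f-a$ and $Y=2E-\alpha$. From \eqref{sys},
\begin{equation}
G\equiv Df=a(a+f)Y-4Eb-(2a+3f)p-2p^2/\alpha .
\label{G}
\end{equation}
For large $\lambda$ we insert $a=\pi\cot\pi v\,[1+8zq^2+(24z-32z^2)q^4+\cdots]$ into $E=-(Dp+p^2)/p'$ and get the convergent expansion
\begin{equation}
f/\pi=\cot\phi+2\tan\phi+4q^2(5-6\sin^2\phi)\tan\phi+O(q^4).
\end{equation}
Thus $f\to\gamma_1/\beta$, and $E>0>G$ for large $\lambda$. At a zero of $E$ we would have $DE=G+ap<0$, so $E>0$ for all $\lambda$.

Suppose that $G=0$ somewhere. There \eqref{G} and $2p/\alpha<f$ give $0<aY<4(b+p)=-4a'$. By \eqref{signs} and \eqref{bound},
\begin{equation}
2f=Y+a'/a-\mu<-3a'/a+4a<8a ,
\end{equation}
so $E<3a$. Differentiate \eqref{G} using \eqref{sys} and $Df=0$, and add $(2p-ap/E-a\alpha)G$, which vanishes. The result is
\begin{equation}
DG=Eb\alpha(5a-E)+apY\Big(f-\frac{2p}{\alpha}\Big)
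+\frac{fp}{E}\Big[2a\zeta+(5a-3E)p+\frac{2p^2}{\alpha}\Big].
\end{equation}
The first two terms are positive, and the square bracket exceeds $3(3a-E)p>0$. So $G$ can cross zero only upward. Being negative for large $\lambda$, it is negative everywhere. By \eqref{fold}, $k$ increases from $0$ to $k_0$ if $\gamma\le\gamma_1$. If $\gamma>\gamma_1$, it increases to a single maximum $k_1$ and then decreases to $k_0$. This proves (a).

To study stability, measure time in units of $\tau$ and set $X_n=(x_n-\xi\tau t+n\rho)/2\sigma$ and $\dot X_n=\gamma u_n/2$. The model becomes $u_n(t)=\tanh\Delta X_n(t-1)$. At time $t$ we record the recent velocities on a ring of length $2N$, and define
\begin{equation}
S(t'-2n)=u_n(t')\quad(t-2\le t'<t),\qquad y_n=X_{n-1}(t-2)-X_n(t).
\label{record}
\end{equation}
Let $\av{\cdot}$ be the average over the ring, $\bar y$ the mean of the $y_n$, and $Ju(s)=\frac12\int_{s-1}^{s+1}u$. Adding up displacements, we find
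\begin{equation}
\Delta X_n(t-1)=y_n+\gamma JS(t-2n),\qquad \bar y=k-\gamma\av S .
\label{key}
\end{equation}
Conversely, any $(S,y)$ obeying the second equation determines a history, up to a common displacement. For a profile $u$, meaning a function on the ring with $|u|\le1$, we define
\begin{equation}
F[u]=\Big\langle I(u)-\frac\gamma2uJu\Big\rangle+\frac{(k-\gamma\av u)^2}{2\gamma},\qquad
{\cal F}=F[S]+\frac1{2\gamma N}\sum_n(y_n-\bar y)^2,
\end{equation}
where $I(u)=\int_0^u\artanh w\,dw$. Apart from its last term, $F$ is the Lebowitz--Penrose free energy \cite{LP}.

Car $n$ overwrites the record at the moving point $t-2n$. It replaces $\tilde u_n=u_{n-1}(t-2)$ by $u_n=u_n(t)$, while $\dot y_n=\gamma(\tilde u_n-u_n)/2$. Using \eqref{key} and $I''\ge1$, we get
\begin{equation}
2N\dot{\cal F}=\sum_n[I(u_n)-I(\tilde u_n)-I'(u_n)(u_n-\tilde u_n)]\le-\tfrac12\sum_n(u_n-\tilde u_n)^2 .
\label{diss}
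\end{equation}
By \eqref{key}, a time-independent record has $y_n=\bar y$, and its profile is a fixed point of
\begin{equation}
Tu=\tanh[k+\gamma(Ju-\av u)] .
\end{equation}
These are the critical points of $F$.

Let $\cal C$ be the set of even profiles that are nonincreasing on $[0,N]$. It is convex, compact in $L^2$, and preserved by $T$. It contains the fixed point $u_0=\tanh k$. It also contains the profiles of \eqref{exact}, which are even elliptic functions of order two with a maximum at the origin.

There are no other fixed points in $\cal C$. Indeed, with $u_\pm(s)=u(s\pm1)$, any fixed point satisfies $u'=\frac\gamma2(1-u^2)(u_+-u_-)$. Its $2N$ integer translates thus solve the modified Volterra lattice \cite{volterra}, a polynomial system, so $u$ is analytic. Differentiation shows that $w=(1-u^2)(u_++u_-)$ obeys $w'=\frac\gamma2(1-u^2)(w_+-w_-)$. For nonconstant $u\in\cal C$, both $u'$ and $w'$ are therefore odd solutions of
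\begin{equation}
\varphi=\gamma(1-u^2)J\varphi .
\label{odd}
\end{equation}
On odd functions, restricted to $(0,N)$, the kernel of $J$ is $1/2$ where $|s-s'|<1<s+s'<2N-1$ and zero elsewhere. It is irreducible and $-u'\ge0$. By the Perron--Frobenius theorem, $u'$ does not vanish on $(0,N)$ and spans the odd solutions of \eqref{odd}. Hence $w=c_1u+c_2$, which is McMillan's map \cite{mcmillan}. With
\begin{equation}
H=(1-u^2)(1-u_+^2)+c_1uu_++c_2(u+u_+)
\end{equation}
we now have $u'=-\frac\gamma2\partial H/\partial u_+$ and $u_+'=\frac\gamma2\partial H/\partial u$. So $H$ is constant, and
\begin{equation}
4u'^2/\gamma^2=(c_1u+c_2)^2+4(1-u^2)(1-u^2+c_2u-H).
\end{equation}
The extreme values of $u$ are simple roots of this quartic. It is positive between them and at infinity, so it has four real roots and $u$ moves between the middle two. Thus $u$ is an even elliptic function with a rectangular lattice and real period $2N$. Its two poles have residues $\pm1/\gamma$ and lie half an imaginary period off the real axis. Consequently $u-\av u=\gamma^{-1}\partial_s\ln[\vth_0(\beta s+\delta)/\vth_0(\beta s-\delta)]$, which is the profile of \eqref{exact}.

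We next find the minima of $F$ on $\cal C$. The auxiliary flow $\dot u=Tu-u$ preserves $\cal C$ and has $\dot F\le-\av{(Tu-u)^2}$. By (a) there are at most three fixed points, so each orbit converges to one of them. Every local minimum is a fixed point, hence is strict and has an open basin. The nonconstant Fourier modes have $J$-eigenvalues $\sin(2j\phi)/(2j\phi)\le1/\gamma_0$, with equality for $j=1$. So $u_0$ is attracting, and is a local minimum, for $k>k_0$. It is not a local minimum for $k<k_0$, and there the global minimum must be $u_A$.

The profile $u_A$ remains a local minimum for all $k<k_1$. This property is open in $k$: a strict local minimum persists nearby, where $u_A$ is the only fixed point. To see that it is closed, suppose that it fails at $k'$ but holds for some $k$ arbitrarily near $k'$. Surround $u_A(k')$ by a small spherical shell free of fixed points. By compactness, an orbit crossing it loses at least some $c>0$ in $F$, uniformly for $k$ near $k'$. Choose $v\in\cal C$ very close to $u_A(k')$ with lower $F$, and then $k$ so close to $k'$ that $F[v]<F[u_A]$ still holds and $F<F[u_A]+c$ on the segment joining them. This segment meets the boundary of the basin of $u_A$. The boundary is forward invariant and has $F\ge F[u_A]$. Yet its orbits tend to another fixed point and must cross the shell, a contradiction.

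For $k_0<k<k_1$ we thus have two open basins, those of $u_0$ and $u_A$. Since $\cal C$ is connected, each has a nonempty boundary, which flows to $u_B$ and so contains it. It follows that $u_B$ is not a local minimum and that, in an obvious notation, $F_B>\max(F_0,F_A)$. Every path in $\cal C$ between the basins reaches $F\ge F_B$. Flow lines starting near $u_B$ give paths from $u_0$ to $u_A$ whose maximum is arbitrarily close to $F_B$.

These results extend beyond $\cal C$ by rearrangement. Let $u^*\in\cal C$ be the symmetric decreasing rearrangement of $u$. A polarization of $u$ compares the values at mirror points of a reflection and puts the larger one on a chosen half of the ring. Neither operation decreases $\av{uJu}$ \cite{BT}, so neither increases $F$. Also $u\mapsto u^*$ does not increase $L^2$ distances. Hence $F[u]\ge F[u^*]\ge F_A$ whenever $u^*$ is near $u_A$. If equality holds, then $u$ and all its polarizations are local minima, and so are analytic. Each polarization must then equal $u$ or its mirror image, so their difference has one sign on each half of the ring. This sign is fixed by the first Fourier coefficient of $u$. Taking the origin where that coefficient is real and nonnegative gives $u\in\cal C$. Equality therefore holds only for translates of $u_A$.

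The translates of $u=u_A$ or $u_B$ are also isolated among all fixed points. Let fixed points $v_j$ tend to $u$ in $L^2$, and hence in $C^2$, and translate them so that $\av{v_ju'}=0$. Their odd parts solve \eqref{odd} with coefficients tending to $\gamma(1-u^2)$. If nonzero, they would converge after normalization, along a subsequence, to an odd solution orthogonal to $u'$, because $J$ is compact. There is no such nonzero solution. So $v_j$ is eventually even. It lies in $\cal C$ since the extrema of $u$ are nondegenerate, and thus $v_j=u$.

We can now prove (b). At any fixed small $L^2$ distance from the translates of $u_A$, the infimum of $F$ exceeds $F_A$. Otherwise a minimizing sequence would converge weakly to a translate, with $\av{I(u)}$ converging too, and $I''\ge1$ would make the convergence strong. By \eqref{diss}, a solution starting near A therefore stays near its orbit. By \eqref{key}, this closeness is uniform in headways and velocities. Velocities are uniformly Lipschitz at late times and $\cal F$ is bounded below, so the right side of \eqref{diss} tends to zero. All limit records are thus fixed points, and by isolation they are translates of $u_A$. Arbitrarily near B there are histories with ${\cal F}<F_B$. If one of them stayed near the orbit of B, it would approach that orbit by the same argument, contradicting \eqref{diss}.

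We turn to the noisy model. In step $j$ the coordinate $X_n$ changes by $\gamma u_n(j)/R$, where $u_n(j)=\pm1$ has probability proportional to $\exp[\pm\Delta X_n(j-m)]$. The record \eqref{record} is now a ring of $M=NR$ spins,
\begin{equation}
S_{j'-nR}=u_n(j')\quad(j-R\le j'<j),\qquad y_n=X_{n-1}(j-R)-X_n(j).
\end{equation}
Each $y_n$ keeps its value modulo $2\gamma/R$, and $\bar y=k-\gamma\av S$. On the states $(S,y)$ obeying these constraints, the stationary distribution is
\begin{equation}
P(S,y)\propto\exp\Big[\frac{\gamma}{2R}\sum_{i=1}^{M}\sum_{|l|\le m}S_iS_{i+l}-\frac{R}{2\gamma}\sum_{n=1}^Ny_n^2\Big].
\label{gibbs}
\end{equation}
To see this, note that step $j$ overwrites the spins at $i=j-nR$ and conserves each $y_n+\gamma S_i/R$. Given these quantities and all other spins, the $N$ overwritten spins are independent under $P$, since they are $R>m$ sites apart. The field acting on $S_i$ is
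\begin{equation}
y_n+\frac\gamma RS_i+\frac\gamma R\sum_{0<|l|\le m}S_{i+l}=\Delta X_n(j-m),
\end{equation}
by the discrete form of \eqref{key}. So the driving rule resamples these spins from their conditional distribution, and preserves $P$. The variables $y_n$ play a role like that of Creutz's demons \cite{creutz}.

In a sweep of $M$ steps every car visits every site. An elementary move, which flips one spin and compensates in one $y_n$, thus has positive probability, as does making no change. These moves connect all states: flipping a spin with one car and restoring it with another transfers $2\gamma/R$ between their $y$'s. The chain of sweeps is irreducible and aperiodic, which proves (c).

For (d), regard $S$ as a step function and use the norm $|u|_w=\sup|\int u\,ds|$, the supremum being over arcs. In this norm the profiles form a compact set, $F$ is lower semicontinuous, and its quadratic terms are continuous. Independent fair spins obey a large deviation principle with speed $M$ and rate $\av{I(u)}$, by Mogulskii's theorem \cite{DZ}. The sum over $y$ in \eqref{gibbs} gives $e^{-M\bar y^2/2\gamma}$ times a factor of order $R^{(N-1)/2}$, with $y_n-\bar y$ of order $R^{-1/2}$. By Varadhan's lemma \cite{DZ}, $S$ obeys under $P$ a large deviation principle with rate $F-\min F$. It concentrates on the global minima, which by rearrangement are translates of the lowest fixed point in $\cal C$.

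Along a curve of critical points, $dF=(k/\gamma-\av u)\,dk$. Therefore $d(F-F_0)=(\tanh k-\av u)\,dk$, and $F-F_0$ is the function $\Phi$ of \eqref{area}. To find the sign of the integrand, observe that
\begin{equation}
K_d(v)=\vth_1(d+v)-\vth_1(d-v)=4\sum_{j\ge0}q^{(j+1/2)^2}\sin[(2j+1)\pi(\tfrac12-d)]\sin[(2j+1)\pi v]
\end{equation}
is the heat kernel on $[0,1/2]$, absorbing at $0$ and reflecting at $1/2$, with source at $1/2-d$. The determinant $K_d(v)K_0(v')-K_0(v)K_d(v')$ is the density of two Brownian paths that have not met \cite{KM}, so it is positive for $0<v<v'<1/2$. It solves the heat equation and vanishes at $v=v'$. Hopf's boundary lemma gives $K_d'/K_d<K_0'/K_0$. At $v=\beta$, using \eqref{rel}, this reads
\begin{equation}
\frac{1+\av u}{1-\av u}=\frac{a+a_-}{a-a_+}<e^{2k}\qquad(k>0).
\end{equation}
Thus $C<V(h)$, and $\Phi_A$ and $\Phi_B$ increase strictly with $k$. In particular $\Phi_A(k_1)=\Phi_B(k_1)>0$. Also $\Phi_A(k_0)<0$, since otherwise $u_0$ would be a minimum at $k_0$, and two disjoint open basins would cover $\cal C$. This gives the unique zero $k_*$. There the limiting flux jumps from $C_A/h$ to the strictly larger value $V(h)/h$.

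It remains to prove \eqref{life}. Let $\cal O$ consist of the translates of the metastable profile, with free energy $F_{\cal O}=F_B-\Delta$. Let $\cal E$ be the set of all other profiles with $F\le F_{\cal O}$; it contains the global minima. The convexity of $I$ gives
\begin{equation}
F[(1-\theta)u+\theta v]\le(1-\theta)F[u]+\theta F[v]+\gamma\theta(1-\theta)|u-v|_w,\qquad0\le\theta\le1 .
\label{seg}
\end{equation}
For $F_{\cal O}\le c<F_B$, split $\{F\le c\}$ into two parts according to the basin containing $u^*$. No segment with $F<F_B$ joins them, so by \eqref{seg} both are compact in $|\cdot|_w$. For $c=F_{\cal O}$ they are $\cal O$ and $\cal E$. Fix $0<r\le\Delta/2\gamma$ so small that the closed $r$-neighborhoods ${\cal O}_r$ and ${\cal E}_r$ are disjoint. We start from $P$ conditioned on ${\cal O}_r$, and define $t_{\rm life}$ as the number of steps needed to enter ${\cal E}_r$.

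For the lower bound take $F_B-\Delta/2<c<F_B$. By \eqref{seg}, the two parts of $\{F\le c\}$ stay disjoint when ${\cal O}_r$ and ${\cal E}_r$ are added to them, respectively. One step moves $S$ by $O(1/R)$. For large $R$ the process must therefore visit a fixed closed set between them, on which $F>c$. By stationarity, the probability of doing so within $j$ steps is at most $(j+1)e^{-M(c-F_{\cal O}-o(1))}$. Letting $c\to F_B$ gives the lower bound.

For the upper bound let $\psi_j$ be the density, relative to $P$, of the process that has survived $j$ steps, normalized so that $\psi_0$ is the indicator of ${\cal O}_r$. Then $0\le\psi_j\le1$ and $\psi_{j+1}=\chi\Pi_j\psi_j$, where $\Pi_j$ is the conditional expectation of step $j$ and $\chi$ removes ${\cal E}_r$. Both are orthogonal projections in $L^2(P)$. The loss $\Lambda$ of squared norm in a sweep is thus the sum of $2M$ squared increments. If $\psi$ is the density at the start of that sweep, each of its steps has $\|\psi-\Pi_j\psi\|^2\le\|\psi-\Pi_j\psi_j\|^2\le2M\Lambda$. Since $\Pi_j\psi$ is unchanged by the $N$ moves available at step $j$,
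\begin{equation}
{\cal D}(\psi)\equiv\sum\min[P(\Omega),P(\Omega')]\,[\psi(\Omega)-\psi(\Omega')]^2\le4NM^2\Lambda ,
\label{dir}
\end{equation}
where the sum is over pairs of states related by an elementary move.

Let ${\cal O}'$ be the set of states with $S\in{\cal O}_r$ and all $|y_n-\bar y|\le1$. We use the path method \cite{HS} to show that, for each $\epsilon>0$ and large $R$,
\begin{equation}
\sum_{{\cal O}'}P\psi^2\le e^{M(\Delta+\epsilon)}{\cal D}(\psi).
\label{poin}
\end{equation}
Divide the ring into a large fixed number $\ell$ of nearly equal cells. Group states into classes with the same cell averages and the same $y$. By Stirling's formula, a state has probability $e^{-M({\cal F}-\min F+O(1/\ell)+o(1))}$ divided by the size of its class, with $\cal F$ evaluated on the averaged profile.

The averaged profile of a class meeting ${\cal O}'$ is outside $\cal E$, so it has $F\ge F_{\cal O}$. Join it to $\cal O$ by a segment, and continue over a translate of $u_B$ to a global minimum. By \eqref{seg}, this can be done with $F$ rising by at most $\Delta+\epsilon/4$. Averaging over cells and rounding cost $O(1/\ell)+o(1)$. They give a sequence of classes, related by single flips, that ends inside ${\cal E}_r$. We distribute the compensations so that each $y_n-\bar y$ stays within $O(1/R)$ of its initial value.

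Flipping a randomly chosen spin of the required sign and cell carries the uniform distribution on one class to that on the next. As $\psi$ vanishes at the end of the resulting path, its initial square is at most the path length times the sum of the squared increments. After loops are erased, the length is polynomial in $R$, as is the number of initial classes. Averaging over paths and summing over these classes gives \eqref{poin} for $\ell$ large enough.

The losses of all sweeps add up to at most $P({\cal O}_r)$. By \eqref{dir} and \eqref{poin}, one of the first $e^{M(\Delta+2\epsilon)}$ sweeps starts with $\sum_{{\cal O}'}P\psi^2=o(P({\cal O}_r))$. The Schwarz inequality gives the same for $\sum_{{\cal O}'}P\psi$. The other surviving states have total weight $o(P({\cal O}_r))$, because $y_n-\bar y$ is concentrated near zero and $\inf F>F_{\cal O}$ outside ${\cal O}_r\cup{\cal E}_r$. So the survival probability tends to zero, and (d) is proved.

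We add three remarks. (1) The example of Ref.~\cite{source} has $N=20$ and $\gamma\simeq1.165$, above $\gamma_1\simeq1.010$. The diagram found there is thus confirmed, with $H_0=2\sigma k_0$ and $H_1=2\sigma k_1$. For every $N\ge3$, however, there is also a window of lags in which the bifurcation is supercritical. (2) Like \eqref{model}, the noisy model has no rule against overtaking. One may forbid the faster velocity whenever it would bring $y_n$ below a given bound, which for $\xi\ge\eta$ enforces a minimum headway. The same resampling argument shows that \eqref{gibbs}, restricted to the allowed states, is still stationary. (3) Statements (c) and (d) concern the particular noise defined above. We make no claim for other noises or for the second-order model of Ref.~\cite{bando}.

To summarize, we have counted the one-bunch solutions of the delayed OV model and proved which of them are stable. The bifurcation is subcritical exactly when $\gamma>\gamma_1$. With noise the model has an explicit stationary state. In the weak-noise limit, both the transition point and the exponents of the lifetimes are given by areas in the diagram of mean velocity against headway.

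\end{document}
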